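\documentclass[10pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\module}{\mathcal{L}}
\newcommand{\Dudelta}{\widehat{\Delta}}
\newcommand{\inner}[2]{\langle #1 \,\vert\, #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mat}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}
\DeclareMathOperator{\dom}{Dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
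\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Absorption, duality, and the commutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duwenig and Emerson constructed the unit of Connes' Poincar\'e self-duality for
the irrational rotation algebra \(A_\theta\) from a module \(\module_b\), built
from two transverse Kronecker flows, and a Dirac--Schr\"odinger class
\(\tau_{-b}\). We give a short proof of their theorem. The algebra
\(A_\theta\otimes A_\theta\) contains a copy of \(C(\T^2)\) from which
\(\module_b\) is induced, and an explicit unitary removes \(\theta\) from the
zig-zag product. What remains is a Leibniz rule and a one-line homotopy of
harmonic oscillator cycles. The same argument shows that the unit is the image of
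the Bott class of \(\T^2\), which gives its spectral representative.
\end{abstract}

\maketitle

\section{Introduction}

Fix \(\theta\in\R\), and let \(A=A_\theta\) be the universal C*-algebra generated
by unitaries \(U,V\) with
\[ VU=e^{2\pi i\theta}UV .\]
The case of interest is that of irrational \(\theta\), but we never use this
assumption. Given \(\Delta\in\KK_0(A\otimes A,\C)\) and
\(f\in\KK_0(\C,A\otimes A)\), put
\[
\Delta\cup f:=(1_A\otimes f)\otimes_{A^{\otimes3}}(\Delta\otimes1_A),
\qquad
f\cup\Delta:=(f\otimes1_A)\otimes_{A^{\otimes3}}(1_A\otimes\Delta).
\]
One calls \(\Delta\) and \(f\) the \emph{co-unit} and \emph{unit} of a
self-duality if the \emph{zig-zag equations} \(\Delta\cup f=1_A=f\cup\Delta\)
hold in \(\KK_0(A,A)\).

Connes \cite{Connes:NCG,Connes:Gravity} deformed the Dolbeault cycle of \(\T^2\)
to a co-unit \(\Delta_\theta\), and wrote down the unit in terms of
\(\K\)-theory generators. Duwenig and Emerson \cite{DE} found a geometric
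construction of the unit. It uses a finitely generated projective
\(A\otimes A\)-module \(\module_b\), attached to the Kronecker flows of slopes
\(\theta\) and \(\theta+b\), and classes \(\tau_b\in\KK_0(A,A)\) called
\(b\)-twists. We recall both definitions below. The purpose of this article is to
give a simpler proof of their main result.

\begin{theorem}[Duwenig--Emerson]\label{thm:main}
Let \(b>0\) be an integer and put
\(\Dudelta_\theta:=(1_A\otimes\tau_{-b})_*[\module_b]\). Then
\(\Delta_\theta\) and \(\Dudelta_\theta\) satisfy both zig-zag equations. The
class \(\Dudelta_\theta\) is independent of \(b\).
\end{theorem}

The proof rests on two unital *-homomorphisms. Let \(C=C(\T^2)\), with coordinate
unitaries \(X,Y\), and define
\begin{equation}\label{eq:maps}
\begin{aligned}
\delta&\colon C\to A\otimes A, &\delta(X)&=V\otimes V^*, &\delta(Y)&=U^*\otimes U^*,\\
\gamma&\colon A\to C\otimes A, &\gamma(V)&=X\otimes V, &\gamma(U)&=Y\otimes U .
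\end{aligned}
\end{equation}
The second is the gauge action. The first exists because the phases arising in
the two tensor factors cancel, so that \(\delta(X)\) and \(\delta(Y)\) commute. It
plays the role of the difference map \(\T^2\times\T^2\to\T^2\), under which the
diagonal is the preimage of a point. For \(\eta\in\KK_0(C,\C)\) put
\(\Gamma(\eta):=\gamma^*(\eta\otimes1_A)\in\KK_0(A,A)\). We show that
\[
[\module_b]=\delta_*[E_b],\qquad \tau_b=\Gamma(\eta_b),\qquad
\Delta_\theta\cup\delta_*(\xi)=\Gamma(\xi\cap[D])\quad\text{for all }\xi\in\K_0(C).
\]
Here \(E_b\) is a vector bundle, \(\eta_b\) a \(\K\)-homology class and \(D\) the
Dirac operator, all on the ordinary torus. Each identity comes from an
isomorphism of cycles. The first zig-zag equation is then reduced to two
elementary facts in which \(\theta\) does not appear:
\([E_b]\cap[D]=\eta_b\), and \(\eta_{-b}\) is the convolution inverse of
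\(\eta_b\). The second equation follows from the antisymmetry of
\(\Delta_\theta\). In the last section we show that \(\Dudelta_\theta\) is the
image under \(\delta\) of the Bott class. This recovers the spectral cycle of
\cite{DE}, and gives the formula \(\Dudelta_\theta=[\module_b]-b[1]\).

The plan of proving that \(\Delta_\theta\cup[\module_b]=\tau_b\), and that the
twists form a group, is taken from \cite{DE}. There the first step is a Kasparov
product computed over \(A^{\otimes 3}\). The second uses equivariant
\(\mathrm{RKK}\)-theory, the Dirac--dual-Dirac method and a homotopy of L\"uck and
Rosenberg \cite{LR}. The spectral cycle needs a further product and estimates on
Schwartz--Bruhat functions. We replace all of this by the argument above, and we
use no result of \cite{DE}. The proof of Theorem~\ref{thm:main} also makes no use
of Bott periodicity, the Universal Coefficient Theorem, or the \(\K\)-theory of
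\(A_\theta\).

Several ingredients are borrowed. The unitary in Proposition~\ref{prop:absorb} is
a twisted form of Fell's absorption principle. The module \(E_b\) is a Heisenberg
module, and its connection goes back to Connes \cite{Connes:CR}. The oscillator
cycles on \(L^2(\R)\), and their description as twisted Dolbeault cycles, appear
in work of Lesch and Moscovici \cite{LM} and of Butler, Emerson and Schulz
\cite{BES}. The homotopy in Theorem~\ref{thm:group} is in the spirit of Atiyah's
rotation trick \cite{Atiyah}, and the proof of Theorem~\ref{thm:bott} is the
classical Bott--Dirac calculation \cite{Kasparov}. For a different approach to
duality for rotation algebras, through Cuntz--Pimsner algebras, see \cite{RRS}.

\section{Preliminaries}

\subsection{The two tori}
Write \(\T=\R/\Z\) and \(\e(t)=e^{2\pi it}\), so that \(X=\e(x)\) and
\(Y=\e(y)\). We identify \(A\) with \(C(\T)\rtimes_\theta\Z\), where \(V=\e(\cdot)\)
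and \(UhU^*=h(\,\cdot-\theta)\). Let \(\tr\) be the canonical trace of \(A\). The
state \((\tr\otimes\tr)\circ\delta\) is the Haar integral, so \(\delta\) is
injective.

A pair of operators \(P_\pm\) on a module \(H\) gives the odd operator
\(P=\mat{0&P_-\\P_+&0}\) on \(H\oplus H\). We use the same letter for its closure.
The Dirac class \([D]\in\KK_0(C,\C)\) is given on \(L^2(\T^2)\) by
\[
D_\pm=-i\partial_y\pm\partial_x,\qquad\text{that is,}\qquad
D_\pm X^mY^n=2\pi(n\pm im)X^mY^n .
\]
The monomials \(U^nV^m\) form an orthonormal basis of \(L^2(A)=L^2(A,\tr)\). Let
\(\kappa\) be the linear *-anti-automorphism of \(A\) with \(\kappa(V)=V\) and
\(\kappa(U)=U^*\).

\begin{definition}
Connes' class \(\Delta_\theta\in\KK_0(A\otimes A,\C)\) is given on \(L^2(A)\) by
\[
\pi(a\otimes a')\zeta=a\,\zeta\,\kappa(a'),\qquad
D^\theta_\pm\, U^nV^m=2\pi(n\pm im)\,U^nV^m .
\]
\end{definition}

This is the cycle of \cite[\S2]{DE}, whose basis vector
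\(z^m\otimes\mathsf{e}_n\) is our \(U^nV^m\).

\subsection{Kasparov products}
We use the formal properties of the Kasparov product \cite{Kasparov} and the
unbounded cycles of Baaj and Julg \cite{BJ}. For these, the external product is
represented by the graded sum of the two operators. For \(\xi\in\K_0(C)\), put
\[
\xi\cap[D]:=(1_C\otimes\xi)\otimes_{C\otimes C}\mathrm{mult}^*[D]\in\KK_0(C,\C),
\]
where \(\mathrm{mult}\colon C\otimes C\to C\) is multiplication. If \(\xi\) is
represented by \((E,Q)\), then \(\xi\cap[D]\) is the product over \(C\) of
\((E,Q)\) with \([D]\), where \(C\) acts on \(E\) from the left just as it does
from the right. We compute it by the following case of Kucerovsky's criterion.

\begin{theorem}[{\cite[Theorem 13]{Kuc}}]\label{thm:kuc}
Let \(H=L^2(\T^2)^{\oplus2}\), let \((E,Q)\) represent \(\xi\), and let
\((E\otimes_CH,P)\) be an unbounded cycle for \(\KK_0(C,\C)\). Put
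\(T_\phi f=\phi\otimes f\). Suppose that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for homogeneous \(\phi\) spanning a dense subspace of \(E\), the operator
\(PT_\phi-(-1)^{\deg\phi}T_\phi D\) is defined and bounded on trigonometric
polynomials;
\item \(\dom P\subseteq\dom(Q\otimes1)\), and
\(\operatorname{Re}\inner{P\zeta}{(Q\otimes1)\zeta}\) is bounded below on the
unit vectors \(\zeta\in\dom P\).
\end{enumerate}
Then \((E\otimes_CH,P)\) represents \(\xi\cap[D]\).
\end{theorem}

Trigonometric polynomials are a core for \(D\), so (a) extends to \(\dom D\).
Taking adjoints then gives the corresponding condition on \(T_\phi^*\) that is
required in \cite{Kuc}. Condition (b) is empty when \(Q=0\).

\subsection{One zig-zag equation suffices}

\begin{lemma}\label{lem:one}
There is at most one \(f\in\KK_0(\C,A\otimes A)\) with
\(\Delta_\theta\cup f=1_A\). Such an \(f\) also satisfies
\(f\cup\Delta_\theta=1_A\).
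\end{lemma}

\begin{proof}
Let \(\Sigma\) be the flip of \(A\otimes A\). The map \(\kappa\) extends to a
self-adjoint unitary \(K\) on \(L^2(A)\), with \(K\pi(\cdot)K=\pi\circ\Sigma\) and
\(KD^\theta_\pm K=-D^\theta_\mp\). Hence the odd unitary \(\mat{0&K\\-K&0}\)
commutes with \(D^\theta\) and carries \(\pi\) to \(\pi\circ\Sigma\). Reversing
the grading of a cycle negates its class, so
\(\Sigma^*\Delta_\theta=-\Delta_\theta\).

Suppose that \(\Delta_\theta\cup f=1_A\), and put \(f'=-\Sigma_*f\). Reversing the
order of the three tensor factors gives
\(f'\cup\Delta_\theta=\Sigma^*\Delta_\theta\cup\Sigma_*f'=\Delta_\theta\cup f=1_A\).
Now compare left and right inverses in the usual way. The product
\((f'\otimes f)\otimes_{A^{\otimes4}}(1_A\otimes\Delta_\theta\otimes1_A)\) can be
evaluated in two orders, which gives
\[
f'=\bigl(1_A\otimes(\Delta_\theta\cup f)\bigr)_*f'
=\bigl((f'\cup\Delta_\theta)\otimes1_A\bigr)_*f=f .
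\]
Thus \(f\cup\Delta_\theta=1_A\). With \(f'\) fixed, the same display shows that
every other solution equals \(f'\).
\end{proof}

\section{The module of two transverse flows}

Let \(b>0\). We first recall the definition of \(\module_b\) from
\cite[\S3]{DE}. Let \(\mathcal{B}\) be the groupoid of the flow on \(\T^2\) with
velocity \((\theta,1)\). Its reduction to \(\T\times\{0\}\) is
\(\T\rtimes_\theta\Z\). The groupoid \(\mathcal{B}\times\mathcal{B}\) has two
transversals, namely \((\T\times\{0\})^2\) and the graph of
\(g=\mat{1&b\\0&1}\). The space \(\mathcal{Z}\) of arrows from the first to the
second is an equivalence between the two reductions. By definition,
\(\module_b\) is the Muhly--Renault--Williams completion of \(C_c(\mathcal{Z})\)
to a right Hilbert \(A\otimes A\)-module.

An arrow in \(\mathcal{Z}\) consists of a source \((v,w)\in\T\times\T\) and two
flow times \(r,r'\) such that
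\[
g\bigl((v,0)+r(\theta,1)\bigr)=(w,0)+r'(\theta,1)\quad\text{in }\T^2 .
\]
This says that \(k:=r'-r\) is an integer and \(w=v+br-k\theta\). So
\(\mathcal{Z}=\T\times\R\times\Z\), and the source map and the action of
\(n=(n_1,n_2)\in\Z^2\) are
\[
s(v,r,k)=(v,\,v+br-k\theta),\qquad
(v,r,k)\cdot n=(v-n_1\theta,\ r+n_1,\ k+n_2-n_1).
\]
Write \(U^n=U^{n_1}\otimes U^{n_2}\), and let
\(h\in C(\T\times\T)\subseteq A\otimes A\). The formulas of
\cite[Theorem 2.8]{MRW} read
\begin{equation}\label{eq:MRW}
\begin{gathered}
\Phi\cdot h=(h\circ s)\,\Phi,\qquad (\Phi\cdot U^n)(z)=\Phi(z\cdot(-n)),\\
\inner{\Phi}{\Psi}=\sum_{n\in\Z^2}h_nU^n,\qquad
h_n(v,w)=\sum_{s(z)=(v,w)}\overline{\Phi(z)}\,\Psi(z\cdot n).
\end{gathered}
\end{equation}

On the commutative side, we give \(C_c(\R)\) the operations
\begin{equation}\label{eq:Eb}
\begin{gathered}
(\phi\cdot X)(r)=\e(br)\phi(r),\qquad(\phi\cdot Y)(r)=\phi(r-1),\\
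\inner{\phi}{\psi}(x,y)=\sum_{l\in\Z}\ \sum_{r\,:\,br\in x+\Z}
\overline{\phi(r)}\,\psi(r+l)\,\e(ly).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:induced}
With these operations \(C_c(\R)\) completes to a finitely generated projective
Hilbert \(C\)-module \(E_b\), and \(\module_b\cong E_b\otimes_\delta(A\otimes A)\).
In particular, \([\module_b]=\delta_*[E_b]\).
\end{proposition}

\begin{proof}
Define \(j\colon C_c(\R)\to C_c(\mathcal{Z})\) by \(j\phi(v,r,0)=\phi(-r)\), and
\(j\phi(v,r,k)=0\) for \(k\neq0\). The element \(\delta(X)\) is the function
\(\e(v-w)\), and \(\delta(Y)=U^{(-1,-1)}\). So \eqref{eq:MRW} gives
\[
j\phi\cdot\delta(X)=j(\phi\cdot X),\qquad j\phi\cdot\delta(Y)=j(\phi\cdot Y).
\]
In \(\inner{j\phi}{j\psi}\), the coefficient \(h_n\) vanishes unless
\(n_1=n_2\). For \(n=(-l,-l)\) we have \(U^n=\delta(Y^l)\) and
\(h_n(v,w)=\sum_{br\in v-w+\Z}\overline{\phi(r)}\psi(r+l)\). Hence
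\(\inner{j\phi}{j\psi}=\delta(\inner{\phi}{\psi})\).

Since \(\delta\) is injective, the closure of the range of \(j\) is a Hilbert
\(C\)-module \(E_b\) with the operations \eqref{eq:Eb}, and
\(\phi\otimes a\mapsto j\phi\cdot a\) is an isometry
\(E_b\otimes_\delta(A\otimes A)\to\module_b\). Its range contains
\(j\phi\cdot(V^m\otimes U^l)\), which equals \(\e(mv)\phi(-r)\) on the sheet
\(k=l\) and vanishes elsewhere. Sums of these approximate any element of
\(C_c(\mathcal{Z})\) uniformly, with supports in a fixed compact set. By
\eqref{eq:MRW} they also approximate it in norm, so the isometry is onto.

Finally, choose \(\chi_1,\dots,\chi_N\in C_c(\R)\), with supports of diameter less
than \(1/b\), such that \(\sum_{i,l}\abs{\chi_i(r-l)}^2=1\) for all \(r\). Then
\[
\bigl(\chi_i\cdot\inner{\chi_i}{\phi}\bigr)(r)
=\sum_{l\in\Z}\ \sum_{t\in r+\frac1b\Z}\chi_i(r-l)\,\overline{\chi_i(t)}\,\phi(t+l)
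=\sum_{l\in\Z}\abs{\chi_i(r-l)}^2\phi(r),
\]
since only \(t=r-l\) contributes. Thus
\(\phi=\sum_i\chi_i\cdot\inner{\chi_i}{\phi}\), and \(E_b\) is finitely generated
projective.
\end{proof}

\section{The twists and convolution}

Let \(\varepsilon\colon C\to\C\) be evaluation at the origin. Let
\(\mu\colon C\to C\otimes C\) be given by \(\mu(X)=X\otimes X\) and
\(\mu(Y)=Y\otimes Y\). The \emph{convolution} of \(\eta,\eta'\in\KK_0(C,\C)\) is
\(\eta*\eta':=\mu^*(\eta\otimes\eta')\), and \(\varepsilon\) is its unit. Recall
that \(\Gamma(\eta)=\gamma^*(\eta\otimes1_A)\). From
\((\varepsilon\otimes\id)\gamma=\id\) and
\((\id\otimes\gamma)\gamma=(\mu\otimes\id)\gamma\) we obtain
\begin{equation}\label{eq:Gamma}
\Gamma(\varepsilon)=1_A,\qquad
\Gamma(\eta)\otimes_A\Gamma(\eta')
=\gamma^*(\id\otimes\gamma)^*(\eta\otimes\eta'\otimes1_A)=\Gamma(\eta*\eta').
\end{equation}

On \(L^2(\R)\) let \(d_\pm=r\pm\partial_r\). The Hermite functions show that
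\(d\) is essentially self-adjoint on Schwartz functions, has compact resolvent,
and has index \(1\); see \cite[Chapter 9]{Roe}. Put \(d_1=d\), and let
\(d_2=d\mathbin{\widehat\otimes}1+1\mathbin{\widehat\otimes}d\) on
\(L^2(\R^2)\otimes\C^4\). For \(p,q\in\R^n\), with \(n=1\) or \(2\), define
unitaries on \(L^2(\R^n)\) by
\[
(M_p\phi)(r)=\e(p\cdot r)\phi(r),\qquad(S_q\phi)(r)=\phi(r-q).
\]
They commute when \(p\cdot q\in\Z\).

\begin{lemma}\label{lem:osc}
If \(p\cdot q\in\Z\), then \(d_n\) and the representation \(X\mapsto M_p\),
\(Y\mapsto S_q\) form a cycle for \(\KK_0(C,\C)\). Its class \([p;q]\) is constant
along continuous paths \((p_t,q_t)\) with \(p_t\cdot q_t\in\Z\). For \(n=1\),
\[
[0;0]=\varepsilon,\qquad [p;q]*[p';q']=[(p,p');(q,q')].
\]
\end{lemma}

\begin{proof}
The differences \(M_p^*d_nM_p-d_n\) and \(S_q^*d_nS_q-d_n\) are constant matrices
which depend linearly on \(p\) and \(q\). This proves the first claim. Let \(H\)
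be the underlying Hilbert space. Along a path, \(M_{p_t}\) and \(S_{q_t}\) are
strongly continuous, so they define commuting unitaries on the Hilbert
\(C[0,1]\)-module \(C([0,1],H)\). By the first sentence, they preserve the domain
of the constant operator \(d_n\) and have adjointable commutators with it. This
operator has compact resolvent, so we have a homotopy of cycles. The last two
formulas hold because \(d\) has index \(1\) and \(d_2\) represents the external
product.
\end{proof}

For \(b\in\Z\) put \(\eta_b:=[b;1]\).

The \emph{\(b\)-twist} \(\tau_b\) is defined in \cite[\S4]{DE} as the descent of
a \(\Z\)-equivariant cycle for \(\KK^\Z_0(C(\T),C(\T))\). Its module is
\(L^2(\R)^{\oplus2}\otimes C(\T)\) and its operator is \(d\otimes1\). A function
\(h\in C(\T)\) acts by multiplication by \(h(x+br)\), and \(1\in\Z\) acts by the
translation \((r,x)\mapsto(r+1,x+\theta)\). The descended cycle is therefore
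\((L^2(\R)^{\oplus2}\otimes A,\,d\otimes1)\), with \(V\) acting as
\(M_b\otimes V\) and \(U\) as \(S_1\otimes U\). In other words,
\begin{equation}\label{eq:tau}
\tau_b=\Gamma(\eta_b).
\end{equation}

\begin{theorem}\label{thm:group}
We have \(\tau_0=1_A\), and \(\tau_b\otimes_A\tau_{b'}=\tau_{b+b'}\) for all
\(b,b'\in\Z\).
\end{theorem}

\begin{proof}
The path \([0;t]\) gives \(\eta_0=\varepsilon\). Along the path
\[
p_t=(b+b'-t^2b',\ tb'),\qquad q_t=(1,t),\qquad 0\le t\le1,
\]
we have \(p_t\cdot q_t=b+b'\). So Lemma~\ref{lem:osc} gives
\[
\eta_b*\eta_{b'}=[(b,b');(1,1)]=[(b+b',0);(1,0)]=\eta_{b+b'}*\varepsilon=\eta_{b+b'}.
\]
Now apply \(\Gamma\), using \eqref{eq:Gamma} and \eqref{eq:tau}.
\end{proof}

\section{The zig-zag calculation}

\subsection{Reduction to the commutative torus}

\begin{proposition}\label{prop:absorb}
For every \(\xi\in\K_0(C)\), we have
\(\Delta_\theta\cup\delta_*(\xi)=\Gamma(\xi\cap[D])\).
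\end{proposition}

\begin{proof}
By functoriality,
\(\Delta_\theta\cup\delta_*(\xi)
=(1_A\otimes\xi)\otimes_{A\otimes C}(\id\otimes\delta)^*(\Delta_\theta\otimes1_A)\).
The second factor lives on two copies of the Hilbert \(A\)-module
\(L^2(A)\otimes A\). For a monomial \(u\) in \(U^{\pm1},V^{\pm1}\), put
\(\omega(u)=u\otimes u^*\) in this module. This vector does not change when \(u\)
is multiplied by a phase. The vectors \(\omega(U^nV^m)\) form an orthonormal
basis, so
\[
W\colon L^2(\T^2)\otimes A\to L^2(A)\otimes A,\qquad
W(X^mY^n\otimes a)=\omega(U^nV^m)\,a,
\]
is unitary. It carries \(D_\pm\otimes1\) to \(D^\theta_\pm\otimes1\). The four
generators of \(A\otimes C\) act on \(\omega(u)\) as follows:
\begin{align*}
V&\colon\ Vu\otimes u^*=\omega(Vu)\,V, &
X&\colon\ u\,\kappa(V)\otimes V^*u^*=\omega(uV),\\
U&\colon\ Uu\otimes u^*=\omega(Uu)\,U, &
Y&\colon\ u\,\kappa(U^*)\otimes U^*u^*=\omega(uU).
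\end{align*}
On \(L^2(\T^2)\otimes A\) they therefore act as \(X\otimes V\), \(Y\otimes U\),
\(X\otimes1\) and \(Y\otimes1\), for \(V,U,X,Y\) respectively. Hence
\[
(\id\otimes\delta)^*(\Delta_\theta\otimes1_A)=\rho^*([D]\otimes1_A),
\qquad\text{where }\rho(a\otimes f)=\gamma(a)(f\otimes1).
\]
The map \(\rho\) is \(\gamma\otimes\id_C\), followed by multiplication of the two
copies of \(C\). Since the external product is commutative, we may move \(\xi\)
past \(\gamma\). This gives
\[
(1_A\otimes\xi)\otimes_{A\otimes C}\rho^*([D]\otimes1_A)
=\gamma^*\bigl((\xi\cap[D])\otimes1_A\bigr).\qedhere
\]
\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{prop:cap}
If \(b>0\), then \([E_b]\cap[D]=\eta_b\).
\end{proposition}

\begin{proof}
Integrating \eqref{eq:Eb} gives
\begin{equation}\label{eq:haar}
\int_{\T^2}\inner{\phi}{\psi}=b\int_\R\overline{\phi}\,\psi\,dr .
\end{equation}
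So the map \(\phi\otimes f\mapsto\phi\cdot f\), for trigonometric polynomials
\(f\), extends to a unitary \(E_b\otimes_CL^2(\T^2)\cong L^2(\R,b\,dr)\). Here
\(X\) and \(Y\) act as \(M_b\) and \(S_1\). Put
\[
P_\pm=2\pi r\pm b^{-1}\partial_r .
\]
In the variable \(\ell r\), where \(\ell=\sqrt{2\pi b}\), the operator \(P\)
becomes \((\ell/b)\,d\), and \(M_b,S_1\) become \(M_{b/\ell},S_\ell\). Thus \(P\)
defines a cycle, whose class is \([b/\ell;\ell]\). This equals \([b;1]=\eta_b\) by
Lemma~\ref{lem:osc}.

Let \(\phi\in C_c^\infty(\R)\). Since
\((\phi\cdot X^mY^n)(r)=\e(mbr)\phi(r-n)\), the Leibniz rule gives
\[
P_\pm(\phi\cdot X^mY^n)=(P_\pm\phi)\cdot X^mY^n+2\pi(n\pm im)\,\phi\cdot X^mY^n .
\]
That is, \(P_\pm T_\phi-T_\phi D_\pm=T_{P_\pm\phi}\), which is bounded. Such
\(\phi\) are dense in \(E_b\), so Theorem~\ref{thm:kuc} applies with \(Q=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
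Propositions \ref{prop:induced}, \ref{prop:absorb} and \ref{prop:cap}, together
with \eqref{eq:tau}, give
\[
\Delta_\theta\cup[\module_b]=\Delta_\theta\cup\delta_*[E_b]
=\Gamma([E_b]\cap[D])=\Gamma(\eta_b)=\tau_b .
\]
In \(\Delta_\theta\cup\Dudelta_\theta\), the twist \(\tau_{-b}\) acts on the one
tensor factor that \(\Delta_\theta\) does not touch. So, by
Theorem~\ref{thm:group},
\[
\Delta_\theta\cup\Dudelta_\theta=(\Delta_\theta\cup[\module_b])\otimes_A\tau_{-b}
=\tau_b\otimes_A\tau_{-b}=1_A .
\]
Lemma~\ref{lem:one} gives the second zig-zag equation and the independence
of~\(b\).
\end{proof}

\section{The unit as a Bott cycle}

Theorem~\ref{thm:main} is now proved. We finish by deriving a spectral cycle for
the unit. Let \(C\) act on \(C_c(\R^2)\) by multiplication by periodic functions,
and let \(F\) be the completion for the \(C\)-valued inner product
\[
\inner{\phi}{\psi}(x,y)=\sum_{m,n\in\Z}(\overline{\phi}\psi)(x+m,y+n).
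\]
Put \(Q_\pm=x\pm iy\). The operators \(Q\pm i\) map \(C_c(\R^2)^{\oplus2}\) onto
itself, so \(Q\) is self-adjoint and regular. Multiplication by a function of
small support is a rank-one operator on \(F\). Hence \(C_0(\R^2)\) acts by compact
operators, and \(Q\) has compact resolvent. The class \(\beta\in\K_0(C)\) of
\((F\oplus F,Q)\) is the \emph{Bott class}.

\begin{theorem}\label{thm:bott}
We have \(\Dudelta_\theta=\delta_*(\beta)\). Thus the unit is represented by the
operator
\[
\begin{bmatrix}0&x-iy\\x+iy&0\end{bmatrix}\otimes1
\qquad\text{on}\qquad(F\oplus F)\otimes_\delta(A\otimes A).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:one}, Proposition~\ref{prop:absorb} and \eqref{eq:Gamma}, it is
enough to show that \(\beta\cap[D]=\varepsilon\). Multiplication identifies
\(F\otimes_CL^2(\T^2)\) with \(L^2(\R^2)\). In terms of the Pauli matrices,
\(Q=x\sigma_1+y\sigma_2\) and \(D=-i\partial_y\sigma_1-i\partial_x\sigma_2\). On
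\(L^2(\R^2)\otimes\C^2\otimes\C^2\), graded by \(\sigma_3\otimes\sigma_3\), put
\[
P=x\,c_1+y\,c_2-i\partial_y\,c_3-i\partial_x\,c_4 ,
\]
where \(c_1,\dots,c_4\) are the anticommuting self-adjoint unitaries
\(\sigma_1\otimes1\), \(\sigma_2\otimes1\), \(\sigma_3\otimes\sigma_1\),
\(\sigma_3\otimes\sigma_2\). The matrices \(J_1=ic_1c_4\) and \(J_2=ic_2c_3\) are
commuting traceless self-adjoint unitaries with
\(J_1J_2=\sigma_3\otimes\sigma_3\). Their joint eigenspaces are therefore lines.
On Schwartz functions,
\begin{align*}
P^2&=x^2+y^2-\partial_x^2-\partial_y^2+J_1+J_2,\\
P(Q\otimes1)+(Q\otimes1)P&=2(x^2+y^2)+J_1+J_2 .
\end{align*}
By the first identity, \(P\) is essentially self-adjoint with compact resolvent.
Its kernel is spanned by the Gaussian with \(J_1=J_2=-1\), which is even. So \(P\)
has index \(1\). Its commutators with \(\e(x)\) and \(\e(y)\) are bounded, so it
defines a cycle.

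The two identities give
\(\norm{(Q\otimes1)\zeta}^2\le\norm{P\zeta}^2+2\norm{\zeta}^2\) and
\(\operatorname{Re}\inner{P\zeta}{(Q\otimes1)\zeta}\ge-\norm{\zeta}^2\). This
proves condition (b) of Theorem~\ref{thm:kuc}. Let
\(\phi\in C_c^\infty(\R^2)\otimes\C^2\) be homogeneous. Then
\(PT_\phi-(-1)^{\deg\phi}T_\phi D\) multiplies periodic functions by a smooth,
compactly supported matrix function, which proves (a). So \(P\) represents
\(\beta\cap[D]\).

As in Lemma~\ref{lem:osc}, the representations \(X\mapsto\e(tx)\),
\(Y\mapsto\e(ty)\), for \(0\le t\le1\), form a homotopy. At \(t=0\) the class is
\(\operatorname{index}(P)\cdot\varepsilon=\varepsilon\).
\end{proof}

\begin{remark}
This is the cycle of \cite[\S6]{DE}, which is written there on functions of
\((k,v,r,s)\in\Z\times\T\times\R^2\) with the operator \(r\mp is\). To pass
between the two, send \(\phi\in C_c^\infty(\R^2)\) to the function equal to
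\(\phi(-r,s)\) for \(k=0\) and to zero elsewhere, as in
Proposition~\ref{prop:induced}. The operator becomes \(-Q\), which is conjugate to
\(Q\) by the grading.
\end{remark}

If we allow ourselves the classical fact that \(\K^0(\T^2)\cong\Z^2\), the twist
can be removed from the formula for the unit.

\begin{corollary}
For every \(b>0\), we have \(\Dudelta_\theta=[\module_b]-b[1]\) in
\(\K_0(A\otimes A)\).
\end{corollary}

\begin{proof}
Map \(\xi\in\K_0(C)\) to the pair consisting of its rank and the index of
\(\xi\cap[D]\). The class \([1]\) goes to \((1,0)\). The class \(\beta\) goes to
\((0,1)\), since \(Q\) is invertible on the fibre over \((\frac12,\frac12)\). So
this map \(\K_0(C)\to\Z^2\) is onto, and hence is an isomorphism. By
\eqref{eq:haar}, the rank of \(E_b\) is
\(\sum_i\int_{\T^2}\inner{\chi_i}{\chi_i}=b\), and by
Proposition~\ref{prop:cap} its index is \(1\). Thus \([E_b]=b[1]+\beta\). Now
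apply \(\delta_*\).
\end{proof}

\end{document}
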